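\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[The Rinott--Saks conjecture for three blocks of rows]
{The Rinott--Saks permanent conjecture\\ for three blocks of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be nonnegative functions on a finite
chain $C$ such that
$$f_1(x_1)\cdots f_m(x_m)\le g_1(x_1^*)\cdots g_m(x_m^*)$$
for all $x\in C^m$, where $x^*$ is the increasing rearrangement of $x$.
A conjecture of Rinott and Saks (1993) on permanents amounts to the assertion
that
$$\prod_{j=1}^m\ \sum_{s\in C}f_j(s)z_s\ \ll\ \prod_{j=1}^m\ \sum_{s\in C}g_j(s)z_s ,$$
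the inequality being between corresponding coefficients.

We prove this for every $m$ when $C$ has three elements. In fact, the terms
that make up a coefficient on the left are weakly log-majorized by those on the
right. It follows that the permanent conjecture holds, in every order, as soon
as one of its two matrices consists of three blocks of proportional rows. We
also obtain a coefficientwise form of the $2m$ functions theorem for
distributive lattices. The conjecture for longer chains is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite distributive lattice. The \emph{order statistics} of
$x=(x_1,\dots,x_m)\in L^m$ are the elements
$$x_j^*=\bigvee_{|S|=m-j+1}\ \bigwedge_{i\in S}x_i,\qquad 1\le j\le m,$$
where $S$ runs over subsets of $[m]=\{1,\dots,m\}$. When $L$ is a chain,
$x^*=(x_1^*,\dots,x_m^*)$ lists the entries of $x$ in increasing order.

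Write $\R^+$ for the nonnegative reals. For a list $f=(f_1,\dots,f_m)$ of
functions $L\to\R^+$ put $f[x]=f_1(x_1)\cdots f_m(x_m)$. We say that $f$ is
\emph{dominated} by another such list $g$ if
\begin{equation}\label{dom}
f[x]\le g[x^*]\qquad\text{for all }x\in L^m .
\end{equation}
Rinott and Saks \cite{RS93} and Aharoni and Keich \cite{AK} independently proved
the following.

\begin{thm}[$2m$ functions theorem]\label{2m}
If $f$ is dominated by $g$, then
$$\prod_{j=1}^m\ \sum_{x\in L}f_j(x)\ \le\ \prod_{j=1}^m\ \sum_{x\in L}g_j(x).$$
\end{thm}

For $m=2$ this is the four functions theorem of Ahlswede and Daykin \cite{AD},
which contains the FKG inequality \cite{FKG}. Rinott and Saks proposed a
refinement in terms of permanents \cite{RS93}; see also \cite{RS92}.

\begin{conj}[Rinott and Saks]\label{conj}
Let $A$ and $B$ be nonnegative $m\times m$ matrices such that
\begin{equation}\label{hyp}
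\prod_{j=1}^m A_{x_j,j}\ \le\ \prod_{j=1}^m B_{x_j^*,j}
\qquad\text{for all }x\in[m]^m .
\end{equation}
Then $\per A\le\per B$.
\end{conj}

To see the connection, take $L$ to be the chain $[\ell]$ and let
$$P_f(z)=\prod_{j=1}^m\bigl(f_j(1)z_1+\dots+f_j(\ell)z_\ell\bigr).$$
The coefficient of $z_1^{\alpha_1}\cdots z_\ell^{\alpha_\ell}$, multiplied by
$\alpha_1!\cdots\alpha_\ell!$, is the permanent of the matrix in which the row
$(f_1(s),\dots,f_m(s))$ is repeated $\alpha_s$ times, for $s=1,\dots,\ell$.
Theorem \ref{2m} compares the values of $P_f$ and $P_g$ at nonnegative points.
The conjecture says that their coefficients can be compared.

For $m=2$, coefficientwise inequalities are available on all finite
distributive lattices, by work of Bj\"orner \cite{Bj}, Christofides \cite{Ch},
and Chan and Pak \cite{CP}. For general $m$ the case $\ell=2$ follows by
majorization, an argument that goes back to \cite{RS93}. In that case there is a
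single ratio $f_j(1)/f_j(2)$ for each $j$, and the functions can be sorted
accordingly. For $\ell=3$ there are two ratios, which may order the functions
in unrelated ways.

We prove the case $\ell=3$ for all $m$, with a conclusion stronger than the
conjectured one. This falls short of the full conjecture: chains with four or
more elements remain open. The main theorem is in Section 2. Its consequences
for permanents and for distributive lattices are drawn in Sections 3 and 4, and
Section 5 shows exactly which step fails for $\ell=4$.

\section{A majorization inequality}

For real polynomials $P$ and $Q$ we write $P\ll Q$ if $Q-P$ has no negative
coefficient. Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be nonnegative integers
with sum $m$, and let $W(\alpha)$ be the set of words $x\in[3]^m$ in which the
letter $s$ occurs $\alpha_s$ times. The coefficient of $z^\alpha$ in $P_f$ is
the sum of the numbers $f[x]$, $x\in W(\alpha)$.

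\begin{thm}\label{main}
Let $f$ and $g$ be lists of $m$ functions $[3]\to\R^+$, with $f$ dominated by
$g$. Then for all $\alpha$ and all $1\le k\le|W(\alpha)|$,
\begin{equation}\label{maj}
\max_{\substack{F\subseteq W(\alpha)\\|F|=k}}\ \prod_{x\in F}f[x]
\ \le\
\max_{\substack{G\subseteq W(\alpha)\\|G|=k}}\ \prod_{x\in G}g[x].
\end{equation}
Moreover, $P_f(z_1,z_2,z_3)\ll P_g(z_1,z_2,z_3)$.
\end{thm}

Shorter chains are included, since all functions may be extended by zero.

\begin{proof}
We may assume that all the functions are positive. Indeed, let $M$ be an upper
bound for the $f_j$, let $0<\varepsilon\le1$, and define $\delta>0$ by
$\delta^m=m(M+1)^{m-1}\varepsilon$. Then
$$\prod_j\bigl(f_j(x_j)+\varepsilon\bigr)\le f[x]+\delta^m
\le g[x^*]+\delta^m\le\prod_j\bigl(g_j(x_j^*)+\delta\bigr).$$
So the list $(f_j+\varepsilon)$ is dominated by $(g_j+\delta)$, and both
conclusions are preserved as $\varepsilon\to0$.

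For positive functions, the inequalities \eqref{maj} say that the numbers
$\log f[x]$, $x\in W(\alpha)$, are weakly submajorized by the numbers
$\log g[x]$. The exponential function is increasing and convex, so this gives
$$\sum_{x\in W(\alpha)}f[x]\le\sum_{x\in W(\alpha)}g[x];$$
see \cite[Chapters 4 and 5]{MOA}. It is therefore enough to prove \eqref{maj}.

Fix $\alpha$ and $k$. For a list $c=(c_1,\dots,c_m)$ of real functions on
$[3]$, let
$$c(x)=\sum_{j=1}^m c_j(x_j),\qquad
\Phi(c)=\max_{\substack{F\subseteq W(\alpha)\\|F|=k}}\ \sum_{x\in F}c(x).$$
With $a_j=\log f_j$ and $b_j=\log g_j$, we know that $a(x)\le b(x^*)$ for all
$x\in[3]^m$, and we must show that $\Phi(a)\le\Phi(b)$.

By a \emph{profile} we mean a sequence $p=((r_1,s_1),\dots,(r_m,s_m))$ of pairs
of integers with $0\le r_j\le s_j\le k$. Put
$$\ang{p,c}=\sum_{j=1}^m\bigl(r_jc_j(1)+(s_j-r_j)c_j(2)+(k-s_j)c_j(3)\bigr).$$
Any $k$ words $y^1,\dots,y^k\in[3]^m$, distinct or not, have a profile, in which
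$r_j$ counts the words with $y^t_j=1$ and $s_j$ counts those with $y^t_j\le2$.
For this profile $\ang{p,c}=\sum_t c(y^t)$.

Call a profile $p$ \emph{admissible} if
$$\ang{p,c}\le\Phi(c)\qquad\text{for every list }c .$$
The profile of $k$ distinct words of $W(\alpha)$ is admissible. Since
$W(\alpha)$ is invariant under permutations of the $m$ positions, permuting the
pairs of an admissible profile gives an admissible profile. The main step is
that nested pairs can be uncrossed.

\medskip
\noindent
\textbf{Claim.} \emph{Let $p$ be admissible, and suppose that
$r_i<r_j\le s_j<s_i$. Then the profile $p'$ obtained from $p$ by exchanging
$s_i$ and $s_j$ is admissible.}
\medskip

We may take $i=1$ and $j=2$. Let $\bar p$ be $p$ with its first two pairs
interchanged. The three profiles then begin as follows, and agree afterwards:
$$p:\ (r_1,s_1),(r_2,s_2);\qquad
\bar p:\ (r_2,s_2),(r_1,s_1);\qquad
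p':\ (r_1,s_2),(r_2,s_1).$$
Given a list $c$, write
$$\xi_j=c_j(1)-c_j(2),\qquad \eta_j=c_j(3)-c_j(2),$$
so that
\begin{equation}\label{pairing}
\ang{p,c}=\sum_{j=1}^m\bigl(k\,c_j(2)+r_j\xi_j+(k-s_j)\eta_j\bigr).
\end{equation}
It follows that
\begin{align*}
\ang{p',c}-\ang{p,c}&=(s_1-s_2)(\eta_1-\eta_2),\\
\ang{p',c}-\ang{\bar p,c}&=(r_2-r_1)(\xi_2-\xi_1).
\end{align*}
Both $p$ and $\bar p$ are admissible. Hence $\ang{p',c}\le\Phi(c)$ if
$\eta_1\le\eta_2$, and also if $\xi_2\le\xi_1$. There remains the case
\begin{equation}\label{case}
\xi_1<\xi_2\quad\text{and}\quad\eta_2<\eta_1 .
\end{equation}

Define a list $c'$ by
$$c_1'(3)=c_1(2)+\eta_2,\qquad c_2'(3)=c_2(2)+\eta_1,$$
all other values being those of $c$. This exchanges $\eta_1$ and $\eta_2$, so
\eqref{pairing} gives $\ang{p',c}=\ang{p,c'}\le\Phi(c')$. We finish by showing
that
\begin{equation}\label{fold}
\Phi(c')\le\Phi(c).
\end{equation}

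Divide $W(\alpha)$ into classes, two words being in the same class if they have
the same meet $x_1\wedge x_2$, the same join $x_1\vee x_2$, and the same letters
$x_3,\dots,x_m$. (Grouping the terms of a product by meet and join is the device
used in \cite{Bj}.) A class has one or two words. After subtraction of the
constant $c_1(2)+c_2(2)+\sum_{j\ge3}c_j(x_j)$, the values of $c$ and $c'$ on a
class are the following.
$$
\begin{array}{c|c|c}
\{x_1,x_2\}&\text{values of }c&\text{values of }c'\\ \hline
\{1\}&\xi_1+\xi_2&\xi_1+\xi_2\\
\{2\}&0&0\\
\{3\}&\eta_1+\eta_2&\eta_1+\eta_2\\
\{1,2\}&\xi_1,\ \ \xi_2&\xi_1,\ \ \xi_2\\
\{2,3\}&\eta_2,\ \ \eta_1&\eta_1,\ \ \eta_2\\
\{1,3\}&\xi_1+\eta_2,\ \ \xi_2+\eta_1&\xi_1+\eta_1,\ \ \xi_2+\eta_2
\end{array}
$$
On every class $c$ and $c'$ have the same sum. Also, the maximum of $c'$ on a
class is at most that of $c$. This is clear except in the last row, and there
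$\xi_2+\eta_1$ is the largest of the four numbers, by \eqref{case}.

Now take a $k$-set $F\subseteq W(\alpha)$ at which $\Phi(c')$ is attained.
Whenever $F$ contains exactly one word of a two-word class, replace that word by
a word of the class at which $c$ is largest. The resulting $k$-set $G$ satisfies
$\sum_{x\in F}c'(x)\le\sum_{x\in G}c(x)$. This proves \eqref{fold} and the Claim.

\medskip

Choose a $k$-set at which $\Phi(a)$ is attained, and let $p=((r_j,s_j))$ be its
profile. Thus $p$ is admissible and $\ang{p,a}=\Phi(a)$. Apply the Claim as long
as possible. Each application increases the integer $\sum_j r_js_j$ by
$(r_j-r_i)(s_i-s_j)>0$, so the process stops. At the end $r_i<r_j$ implies
$s_i\le s_j$, and the pairs can be arranged so that both coordinates decrease
weakly. The multisets $\{r_j\}$ and $\{s_j\}$ have not changed. Consequently
$$p^\downarrow=\bigl((r_1^\downarrow,s_1^\downarrow),\dots,
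(r_m^\downarrow,s_m^\downarrow)\bigr)$$
is admissible, where $r^\downarrow$ and $s^\downarrow$ are the decreasing
rearrangements of $r$ and $s$.

Finally, define words $y^1,\dots,y^k\in[3]^m$ from the original profile $p$ by
$$y^t_j=\begin{cases}
1,&\text{if }t\le r_j,\\
2,&\text{if }r_j<t\le s_j,\\
3,&\text{if }s_j<t .
\end{cases}$$
They need not lie in $W(\alpha)$, but their profile is $p$. The $j$th letter of
$(y^t)^*$ equals $1$ exactly when at least $j$ of the numbers $r_i$ are $\ge t$,
that is, when $t\le r_j^\downarrow$. In the same way it is at most $2$ exactly
when $t\le s_j^\downarrow$. So the words $(y^t)^*$ have profile $p^\downarrow$,
and
$$\Phi(a)=\ang{p,a}=\sum_{t=1}^k a(y^t)\le\sum_{t=1}^k b\bigl((y^t)^*\bigr)
=\ang{p^\downarrow,b}\le\Phi(b).\qedhere$$
\end{proof}

\section{Permanents}

Say that a matrix has \emph{three blocks} if its row indices can be divided
into at most three intervals, such that the rows in each interval are positive
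multiples of one another.

\begin{thm}\label{perm}
Let $A$ and $B$ be nonnegative $m\times m$ matrices satisfying \eqref{hyp}. If at
least one of them has three blocks, then $\per A\le\per B$.
\end{thm}

No assumption is made on the other matrix.

\begin{proof}
Multiplying the $i$th rows of $A$ and $B$ by the same positive number changes
neither the hypothesis nor the conclusion. We may therefore assume that one of
the matrices has equal rows within each of the nonempty intervals
$I_1<\dots<I_\ell$, where $\ell\le3$. For a list $f$ of functions on $[\ell]$,
let $M_f$ be the $m\times m$ matrix with entry $f_j(s)$ in row $i\in I_s$ and
column $j$. If $f$ is dominated by $g$, then Theorem \ref{main}, with
$\alpha_s=|I_s|$, gives
\begin{equation}\label{Mfg}
\per M_f\le\per M_g .
\end{equation}

Suppose first that $B=M_g$. Let $f_j(s)=\max_{i\in I_s}A_{i,j}$. Given
$w\in[\ell]^m$, choose $x_j\in I_{w_j}$ with $A_{x_j,j}=f_j(w_j)$. Then
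$x_j^*\in I_{w_j^*}$, so \eqref{hyp} reads $f[w]\le g[w^*]$. Hence
$\per A\le\per M_f\le\per B$.

Suppose next that $A=M_f$. Let $g_j(s)$ be the geometric mean of the entries
$B_{i,j}$, $i\in I_s$. For $w\in[\ell]^m$ and
$(i_1,\dots,i_\ell)\in I_1\times\dots\times I_\ell$, hypothesis \eqref{hyp}
applied to $x_j=i_{w_j}$ gives
$$f[w]\le\prod_{j=1}^m B_{i_{w_j^*},\,j}.$$
The geometric mean of these inequalities over all $(i_1,\dots,i_\ell)$ is
$f[w]\le g[w^*]$. By \eqref{Mfg}, $\per A\le\per M_g$.

It remains to compare $M_g$ with $B$. Let $H$ be the group of permutations of
$[m]$ that preserve every $I_s$. For each permutation $\pi$ of $[m]$, the
inequality between the geometric and arithmetic means gives
$$\prod_j (M_g)_{\pi(j),j}
=\Bigl(\prod_{\rho\in H}\prod_j B_{\rho\pi(j),j}\Bigr)^{1/|H|}
\le\frac1{|H|}\sum_{\rho\in H}\prod_j B_{\rho\pi(j),j}.$$
Summing over $\pi$ we obtain $\per M_g\le\per B$.
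\end{proof}

\section{Polynomial inequalities on distributive lattices}

Let $L$ be a finite distributive lattice and $\psi:L\to[3]$ a lattice
homomorphism. For example, if $u<v$ are join-irreducible elements of $L$, we may
let $\psi(x)-1$ be the number of elements of $\{u,v\}$ that are $\le x$.

\begin{thm}\label{lattice}
Let $f$ and $g$ be lists of $m$ functions $L\to\R^+$, with $f$ dominated by $g$.
Then
$$\prod_{j=1}^m\ \sum_{x\in L}f_j(x)\,z_{\psi(x)}\ \ll\
\prod_{j=1}^m\ \sum_{x\in L}g_j(x)\,z_{\psi(x)} .$$
\end{thm}

Theorem \ref{2m} is the inequality between the values at $z_1=z_2=z_3=1$.

\begin{proof}
For $s\in[3]$ put
$$\bar f_j(s)=\sum_{\psi(x)=s}f_j(x),\qquad
\bar g_j(s)=\sum_{\psi(x)=s}g_j(x).$$
Fix $w\in[3]^m$. Since $\psi$ preserves meets and joins, $\psi(x_j)=w_j$ for all
$j$ implies $\psi(x_j^*)=w_j^*$ for all $j$. The list of functions
$f_j\cdot\mathbf 1_{\psi=w_j}$ is therefore dominated by the list of functions
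$g_j\cdot\mathbf 1_{\psi=w_j^*}$, and Theorem \ref{2m} yields
$\bar f[w]\le\bar g[w^*]$. Thus $\bar f$ is dominated by $\bar g$, and Theorem
\ref{main} applies.
\end{proof}

Taking indicator functions gives an inequality for families of elements.

\begin{cor}
For $\mathcal A_1,\dots,\mathcal A_m\subseteq L$, let
$\mathcal A_j^*=\{x_j^*:x\in\mathcal A_1\times\dots\times\mathcal A_m\}$. Then
$$\prod_{j=1}^m\ \sum_{x\in\mathcal A_j}z_{\psi(x)}\ \ll\
\prod_{j=1}^m\ \sum_{x\in\mathcal A_j^*}z_{\psi(x)} .$$
\end{cor}

\section{Remarks}

\textbf{1.} Profiles and admissibility make sense for any number $\ell$ of
letters: for each position $j$ and each $s<\ell$ one records the number of words
with $y_j\le s$. The last paragraph of the proof of Theorem \ref{main} works for
all $\ell$. What fails for $\ell=4$ is the admissibility of the sorted profile
$p^\downarrow$.

Take $m=6$, $\alpha=(1,2,2,1)$ and $k=12$. Consider the twelve words whose first
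two letters are $1,4$ in some order, and whose last four are $2,2,3,3$ in some
order. Their profile has the triple $(6,6,6)$ in positions $1,2$ and the triple
$(0,6,12)$ in positions $3,\dots,6$. Sorting each of the three coordinates gives
$$(6,6,12),\ (6,6,12),\ (0,6,12),\ (0,6,12),\ (0,6,6),\ (0,6,6).$$
This profile uses only the letters $1,3$ in the first two positions, $2,3$ in the
next two, and $2,4$ in the last two. Just eight words of $W(\alpha)$ obey these
restrictions. If $c_j(s)$ is $0$ for the letters used in position $j$ and $-1$
for the others, then $\ang{p^\downarrow,c}=0>\Phi(c)$.

This is no counterexample to Conjecture \ref{conj}. It shows that for longer
chains the words $y^1,\dots,y^k$ would have to be chosen differently.

\medskip

\textbf{2.} The form of Theorem \ref{main} suggests a strengthening of the
conjecture.

\smallskip
\noindent
\textbf{Question:} Let $A$ and $B$ satisfy \eqref{hyp}. Is it true, for every
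$k\le m!$, that the product of the $k$ largest terms of $\per A$ is at most the
product of the $k$ largest terms of $\per B$?

\end{document}
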